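\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf Generalised Magnetic Polarizability Tensors\\ Determine the Flow of a Conducting Fluid}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that the velocity of an incompressible conducting fluid is uniquely determined by its response to magnetic fields that are applied and measured in the surrounding insulator. The flow may be unsteady and merely bounded, the magnetic Reynolds number is arbitrary, and the vessel need not be convex or simply connected. The response is described by generalised magnetic polarizability tensors, which we extend to moving conductors. For a sphere at small magnetic Reynolds number, we show that static fields suffice and give an explicit inversion. These results answer the uniqueness question of contactless inductive flow tomography: the known ambiguity in the depth of the flow is due to the restricted choice of applied fields.

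\medskip
\noindent{\em MSC: 35R30, 35Q61, 76W05}

\medskip
\noindent{\bf Keywords:} Polarizability Tensors; Eddy Currents; Inductive Flow Tomography; Uniqueness

\section{Introduction}

Liquid metals and semiconductor melts are hot and opaque, so their motion is hard to measure, although it governs the quality of cast steel and of grown crystals. Contactless inductive flow tomography applies a magnetic field from outside the vessel, records the perturbation caused by the flow and attempts to infer the velocity~\cite{sgg,wondrak}.

For a static background field $\vec H_0$ and a slow flow $\vec v$ in a region $B$ of conductivity $\sigma_*$ and permeability $\mu_0$, the perturbation is, to leading order,
\begin{equation}
(\vec H-\vec H_0)(\vec x)=\sigma_*\int_B\nabla_xG(\vec x,\vec y)\times(\mu_0\vec v\times\vec H_0-\nabla\phi)\,\dif\vec y. \label{eq:intro}
\end{equation}
Here $G(\vec x,\vec y):=1/(4\pi|\vec x-\vec y|)$ and $\phi$ is the electric potential. Stefani and Gerbeth~\cite{sg1,sg2} studied the inversion of (\ref{eq:intro}). For a sphere in a uniform field they showed that the distribution of the velocity in depth is undetermined, even if $\phi$ is measured on the wall. Practical algorithms select a solution by regularisation, and alternating fields have been proposed as a way of resolving depth~\cite{sgg}. This leaves the question of whether exterior magnetic measurements, however complete, determine the flow. We know of no earlier theorem showing that they do.

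The existing theory of inverse boundary value problems does not supply the answer. Ola, P\"aiv\"arinta and Somersalo's theorem for Maxwell's equations~\cite{ops} uses all tangential boundary data. Caro and Kian~\cite{carokian} recover bounded, time dependent convection terms, up to a gauge, but for a scalar equation with a Dirichlet-to-Neumann map. In our problem no current crosses the wall. The tangential magnetic field is therefore a surface gradient, and only one scalar can be imposed and one observed for a vector equation. Work on such purely inductive data has concerned conductors at rest, and includes shape identification~\cite{arnoldharrach,chenjiang}, monotonicity~\cite{tpz} and geomagnetic sounding~\cite{huang}.

For a conductor at rest, Ledger and Lionheart~\cite{ll18} went beyond the uniform field description of~\cite{ammari}. They expanded both the background field and the Green's function in Taylor series, and supplied each polynomial field with a vector potential by an uncurling formula. The result is a hierarchy of generalised magnetic polarizability tensors (GMPTs), whose harmonic form appears in~\cite{ll22}.

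We apply their construction to a moving conductor and prove that the hierarchy determines the flow. The uncurled polynomials turn out to be complete among the background fields. They can therefore be combined into a probe that crosses the fluid along a chosen chord, and the emerging field gives the line integral of the velocity. The exponential form of the probe, and the passage to line integrals, come from the scalar parabolic theory~\cite{choullikian,carokian}. The weighted estimate is of Agmon's type~\cite{agmon}. The new points are that such a probe can be launched and received without any current crossing the wall, and that the polarisation which can be launched is seen by the receiver on almost every chord of every smooth vessel.

Section~\ref{s:config} sets out the model and Section~\ref{s:gmpt} introduces the tensors. The uniqueness theorem is given in Section~\ref{s:main}, and the lemmas on which it rests are proved in Section~\ref{s:derive}. Section~\ref{s:static} treats static fields in a sphere.

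\section{Problem configuration}\label{s:config}

Let $B\subset\mathbb R^3$ be a bounded open set with $C^\infty$ boundary $\Gamma$ and outward unit normal $\vec n$. We assume that $B^c:=\mathbb R^3\setminus\overline B$ is connected and insulating. The fluid in $B$ has a known constant conductivity $\sigma_*$, the permeability is $\mu_0$ everywhere, and units are chosen so that $\sigma_*=\mu_0=1$. The velocity is
\[
\vec v\in L^\infty(B\times(0,T))^3,\qquad V:=\|\vec v\|_{L^\infty}.
\]
No restriction is placed on $V$, which measures the magnetic Reynolds number. As is usual in flow tomography, the applied field is taken to be too weak to alter the flow. With a source current $\vec J_0$ in $B^c$, the fields satisfy
\[
\nabla\times\vec E=-\partial_t\vec H,\qquad\nabla\cdot\vec H=0,\qquad\nabla\times\vec H=\vec J_0+\vec J,
\]
where $\vec J=\vec E+\vec v\times\vec H$ in $B$ and $\vec J=\vec 0$ in $B^c$. Any field already present at $t=0$ can be subtracted by linearity.

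\begin{definition}
The inner product and norm of $L^2(B)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$. Let $Y$ be the orthogonal complement of $\nabla H^1(B)$ in $L^2(B)^3$, and let $P$ be the orthogonal projection onto $Y$. Thus $Y$ consists of the fields whose extension by zero is divergence free in $\mathbb R^3$. For $\vec J\in Y$ set
\[
S\vec J:=\int_BG(\cdot,\vec y)\vec J(\vec y)\,\dif\vec y,\qquad R\vec J:=\nabla\times S\vec J .
\]
The space of background potentials, normed as a subspace of $H(\mathrm{curl},B)$, is
\[
Z:=\{\vec A_0\in H(\mathrm{curl},B):\nabla\times\vec A_0\in\nabla H^1(B)\}.
\]
\end{definition}

The Biot--Savart field $R\vec J$ belongs to $H^1(\mathbb R^3)^3$, is divergence free, has curl $\vec J$ and is harmonic in $B^c$. Moreover,
\begin{equation}
(S\vec J,\vec K)=\int_{\mathbb R^3}R\vec J\cdot R\vec K\,\dif\vec x\qquad(\vec J,\vec K\in Y). \label{eq:SR}
\end{equation}
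Writing $\vec E=-\partial_t\vec A-\nabla\phi$ and applying $P$ to Ohm's law gives the form of the problem that we shall use.

\begin{definition}
Let $\vec A_0\in L^2(0,T;Z)$ and $\vec H_0:=\nabla\times\vec A_0$. A current $\vec J\in L^2(0,T;Y)$ is driven by $\vec A_0$ if $\vec A:=\vec A_0+S\vec J$ and $\vec H:=\vec H_0+R\vec J$ satisfy
\begin{equation}
P\vec A(t)+\int_0^t\big(\vec J-P(\vec v\times\vec H)\big)\,\dif t'=\vec 0\qquad\text{for a.e. }t. \label{eq:model}
\end{equation}
The measured quantity is $\vec H-\vec H_0=R\vec J$ in $B^c$.
\end{definition}

By Lemma~\ref{l:energy}, each $\vec A_0\in C_c^\infty(0,T;Z)$ drives exactly one current. A gradient drives none.

\section{Polarizability tensors of a moving conductor}\label{s:gmpt}

For $p\ge0$, let $\mathbb H_p$ denote the real homogeneous harmonic polynomials of degree $p+1$. The Taylor term of order $p$ of a background field is $\nabla h$ for some $h\in\mathbb H_p$. The uncurling formula of~\cite[Section 5.2]{ll18}, a case of Poincar\'e's homotopy formula, reads
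\begin{equation}
\vec A_h:=\frac1{p+2}\nabla h\times\vec x,\qquad\nabla\times\vec A_h=\nabla h. \label{eq:uncurl}
\end{equation}

\begin{definition}
For $g\in\mathbb H_m$, $h\in\mathbb H_p$ and $\chi\in C_c^\infty(0,T)$, let $\vec J$ be driven by $\chi(t)\vec A_h$ and set
\[
\big(\mathfrak M(g,h)\chi\big)(t):=(\vec J(t),\vec A_g).
\]
We call $\mathfrak M$, restricted to $\mathbb H_m\times\mathbb H_p$, the GMPT of rank $2+m+p$ of the flow.
\end{definition}

Since $\mathbb H_p$ is the space of symmetric trace free tensors of rank $p+1$, this is a tensor whose coefficients act on time signals. For $m=p=0$ it gives the magnetic moment induced by a uniform field. A small coil at $\vec x\in B^c$, with axis along the unit coordinate vector $\vec e_i$, has the potential
\[
\vec D_{i,\vec x}(\vec y):=\nabla_yG(\vec x,\vec y)\times\vec e_i,\qquad\nabla_y\times\vec D_{i,\vec x}=\nabla_y\partial_{y_i}G .
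\]
In particular, $\vec D_{i,\vec x}\in Z$. The next lemma is the counterpart of the expansion in~\cite{ll18}.

\begin{lemma}\label{l:expand}
Let $\vec M$ be a divergence free distribution in $\mathbb R^3$ supported in $\overline B$, and let $\vec b:=\nabla\times(G*\vec M)$. Let $g_m^{i,\vec x}\in\mathbb H_m$ be the Taylor term of degree $m+1$ of $\partial_{y_i}G(\vec x,\vec y)$ at $\vec y=\vec 0$. Then, for $|\vec x|>\sup_{\vec y\in B}|\vec y|$,
\[
\vec b(\vec x)\cdot\vec e_i=\langle\vec M,\vec D_{i,\vec x}\rangle=\sum_{m=0}^\infty\langle\vec M,\vec A_{g_m^{i,\vec x}}\rangle .
\]
If $\vec M$ annihilates every $\vec A_g$, then $\vec b=\vec 0$ in $B^c$.
\end{lemma}

\begin{proof}
The first equality is the Biot--Savart law and holds for all $\vec x\in B^c$. The series $\sum_mg_m^{i,\vec x}$ converges, with all derivatives, locally uniformly in the ball $|\vec y|<|\vec x|$. By (\ref{eq:uncurl}), $\vec D_{i,\vec x}-\sum_m\vec A_{g_m^{i,\vec x}}$ is curl free in this ball. It is therefore a gradient and is annihilated by $\vec M$. The last statement follows because $\vec b$ is analytic in the connected set $B^c$.
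\end{proof}

For the background field $\chi\nabla h$ we obtain, at such points $\vec x$,
\[
(\vec H-\vec H_0)(\vec x,t)\cdot\vec e_i=\sum_{m=0}^\infty\big(\mathfrak M(g_m^{i,\vec x},h)\chi\big)(t).
\]

\section{Unique determination of the velocity}\label{s:main}

\begin{theorem}\label{t:main}
Let $\vec v_1,\vec v_2\in L^\infty(B\times(0,T))^3$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The two flows have the same GMPTs of every rank.
\item[(ii)] There are non-empty open sets $O,O'\subset B^c$ such that the two flows give the same field in $O'\times(0,T)$ for every source $\chi(t)\vec D_{i,\vec x}$ with $\chi\in C_c^\infty(0,T)$, $\vec x\in O$ and $i=1,2,3$.
\end{enumerate}
Then $(\vec v_1-\vec v_2)(\cdot,t)\in\nabla H^1_0(B)$ for almost every $t$. In particular, the flows have the same vorticity. If both are divergence free in $B$, then
\[
\vec v_1=\vec v_2\quad\text{a.e. in }B\times(0,T).
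\]
\end{theorem}

\begin{proof}
Fix a unit vector $\vec\theta$. By Sard's theorem, almost every line parallel to $\vec\theta$ is transversal to $\Gamma$, and so meets $B$ in finitely many chords. Countably many of the tubes of Section~\ref{s:probe} contain all these chords.

By Lemma~\ref{l:boundary}, the left hand side of the asymptotic formula (\ref{eq:limit}) is the same for both flows. Hence, for almost every line and time, the integral of $\vec\theta\cdot(\vec v_1-\vec v_2)$ vanishes on each chord for which the factor $\kappa$ in (\ref{eq:kappa}) is non-zero. By Lemma~\ref{l:kappa}, for almost every $\vec\theta$ this includes all the chords of almost every line.

Let $\chi\in C_c^\infty(0,T)$ and let $\vec u:=\int_0^T\chi(\vec v_1-\vec v_2)\,\dif t$, extended by zero. Summing over chords gives
\[
\int_{\mathbb R}\vec\theta\cdot\vec u(\vec y+\tau\vec\theta)\,\dif\tau=0\qquad\text{for a.e. }\vec\theta\text{ and a.e. }\vec y\perp\vec\theta .
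\]
Taking the Fourier transform in $\vec y$, we find that $\vec\theta\cdot\hat{\vec u}(\vec\xi)=0$ for $\vec\xi\perp\vec\theta$. Since $\hat{\vec u}$ is continuous, this holds for every $\vec\theta$, and so $\nabla\times\vec u=\vec 0$ in $\mathbb R^3$.

As $\chi$ is arbitrary, for almost every $t$ the zero extension of $\vec v_1-\vec v_2$ equals $\nabla\phi$ for a Lipschitz function $\phi$. This function is constant in the connected set $B^c$, so we may take $\phi\in H^1_0(B)$. If both flows are divergence free, then $\phi$ is harmonic in $B$ and vanishes.
\end{proof}

For a steady flow and $s\in\mathbb C$, define $\widehat{\mathfrak M}(g,h;s):=\int_B\vec J\cdot\vec A_g\,\dif\vec x$, where $\vec J$ solves
\begin{equation}
\vec J+sPS\vec J-P(\vec v\times R\vec J)=P(\vec v\times\nabla h-s\vec A_h) \label{eq:freq}
\end{equation}
in the complexification of $Y$. The value $s=-\im\omega$ corresponds to excitation at angular frequency $\omega$.

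\begin{corollary}\label{c:steady}
A bounded, steady, divergence free flow is determined by its tensors $\widehat{\mathfrak M}(\cdot,\cdot;-\im\omega)$ on any set of frequencies that has a finite accumulation point.
\end{corollary}

\begin{proof}
The operator in (\ref{eq:freq}) is the identity plus a compact operator that is analytic in $s$. By (\ref{eq:SR}) it is injective for $\mathrm{Re}\,s>V^2$. The analytic Fredholm theorem shows that $\widehat{\mathfrak M}$ is meromorphic, so the data determine it for all $s$. The solutions of Lemma~\ref{l:energy} grow at most exponentially on $(0,\infty)$. For large $\mathrm{Re}\,s$, the Laplace transform of $\mathfrak M(g,h)\chi$ is therefore $\widehat{\mathfrak M}(g,h;s)$ times that of $\chi$. Hence $\mathfrak M$ is determined and Theorem~\ref{t:main} applies.
\end{proof}

\begin{remark}
The coils and sensors may occupy arbitrarily small regions, and the time interval may be arbitrarily short. No condition is imposed on $\vec v$ at the wall, and no electric potential is measured.
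\end{remark}

\begin{remark}
The theorem concerns exact data for infinitely many excitations of the same flow, and we claim no stability estimate. We do not decide whether a single frequency suffices at finite magnetic Reynolds number, or whether the gradient part of a compressible flow is determined.
\end{remark}

\section{Derivation of the uniqueness result}\label{s:derive}

We use J.-L.~Lions' theorem~\cite[Chapter 3]{lions} in the following form. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a triple of separable Hilbert spaces. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\mathcal V$, measurable in $t$, with $a(t;u,u)\ge c\|u\|_{\mathcal V}^2-C\|u\|_{\mathcal H}^2$ and $c>0$. Then, for $F\in L^2(0,T;\mathcal V')$, the problem $\partial_tu+a(t;u,\cdot)=F$, $u(0)=0$, has a unique solution in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$.

\subsection{Energy estimates}

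\begin{lemma}\label{l:energy}
(a) For $\vec F\in L^2(0,T;Y)$ there is a unique $\vec L\in L^2(0,T;Y)$ with
\[
\partial_tPS\vec L+\vec L-P(\vec v\times R\vec L)=\vec F,\qquad PS\vec L(0)=\vec 0 .
\]
In particular, each $\vec A_0\in C_c^\infty(0,T;Z)$ drives a unique current.

(b) If $\vec J$ is driven by $\vec A_0\in L^2(0,T;Z)$, then
\[
\|R\vec J\|_{L^2(\mathbb R^3\times(0,T))}\le C\|\vec A_0\|_{L^2(0,T;Z)},
\]
where $C$ depends only on $B$, $T$ and $V$.
\end{lemma}

\begin{proof}
For (a), take $\mathcal V=Y$ and let $\mathcal H$ be its completion for the inner product (\ref{eq:SR}). Lions' theorem applies because
\[
(\vec L-\vec v\times R\vec L,\vec L)\ge\tfrac12\|\vec L\|^2-\tfrac12V^2\|\vec L\|_{\mathcal H}^2 .
\]
Problem (\ref{eq:model}) is the case $\vec F=P(\vec v\times\vec H_0-\partial_t\vec A_0)$.

For (b), equation (\ref{eq:model}) shows that $P\vec A\in H^1(0,T;Y)$, that $P\vec A(0)=\vec 0$, and that
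\[
\tfrac12\frac{\dif}{\dif t}\|P\vec A\|^2+\|R\vec J\|_{L^2(\mathbb R^3)}^2=-(\vec J,\vec A_0)+(\vec v\times\vec H,P\vec A).
\]
Extending $\vec A_0$ boundedly to $H(\mathrm{curl},\mathbb R^3)$ and integrating by parts gives
\[
|(\vec J,\vec A_0)|\le C\|\vec A_0\|_Z\|R\vec J\|_{L^2(\mathbb R^3)}.
\]
Also $\|\vec H\|\le\|\vec A_0\|_Z+\|R\vec J\|_{L^2(\mathbb R^3)}$. Young's and Gronwall's inequalities complete the proof.
\end{proof}

\subsection{Completeness of the uncurled fields}

\begin{lemma}\label{l:dense}
The fields $\vec A_h$, $h\in\bigcup_p\mathbb H_p$, together with $\nabla H^1(B)$, span a dense subspace of $Z$. The same is true with the $\vec A_h$ replaced by the $\vec D_{i,\vec x}$, where $\vec x$ ranges over a non-empty open set $O\subset B^c$.
\end{lemma}

\begin{proof}
We use the usual duality argument for Runge approximation. A bounded functional on $H(\mathrm{curl},B)$ has the form $\ell(\vec A)=(\vec f_1,\vec A)+(\vec f_2,\nabla\times\vec A)$ with $\vec f_1,\vec f_2\in L^2(B)^3$. Suppose that it annihilates the gradients and one of the two families.

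Extend $\vec f_1,\vec f_2$ by zero and put $\vec M:=\vec f_1+\nabla\times\vec f_2$. This distribution is divergence free and supported in $\overline B$. The field $\vec b:=\nabla\times(G*\vec M)$ lies in $L^2(\mathbb R^3)^3$, is divergence free and has curl $\vec M$. By Lemma~\ref{l:expand}, it vanishes in $B^c$ for the first family. For the second it vanishes in $O$, and hence in $B^c$ by analyticity. Thus $\vec b\in Y$.

Now $\ell(\vec A)=(\vec b,\nabla\times\vec A)$ for smooth $\vec A$, and by density for all $\vec A\in H(\mathrm{curl},B)$. Since $\vec b$ is orthogonal to gradients, $\ell$ vanishes on $Z$.
\end{proof}

\subsection{Eliminating the exterior}

Let $X:=\{\vec c\in H^1(B)^3:\vec n\times\vec c=\vec 0\text{ on }\Gamma\}$ and
\[
d(\vec r,\vec c):=(\nabla\times\vec r-\vec v\times\vec r,\nabla\times\vec c)+(\nabla\cdot\vec r,\nabla\cdot\vec c).
\]
On $X$ we have Gaffney's inequality~\cite{abdg}
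\begin{equation}
\|\vec c\|_{H^1}\le C\big(\|\vec c\|+\|\nabla\times\vec c\|+\|\nabla\cdot\vec c\|\big). \label{eq:gaffney}
\end{equation}
Let $f\in C^\infty(\overline B\times[0,T])$ vanish near $t=0$. By (\ref{eq:gaffney}) and Lions' theorem there is a unique $\vec H$ with $\vec H-\nabla f\in L^2(0,T;X)\cap H^1(0,T;X')$ and
\begin{equation}
\langle\partial_t\vec H,\vec c\rangle+d(\vec H,\vec c)=0\quad\text{for all }\vec c\in X,\qquad\vec H(0)=\vec 0. \label{eq:bvp}
\end{equation}
This solution is divergence free. Indeed, let $\phi_k$ be a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\lambda_k$. Taking $\vec c=\nabla\phi_k$ gives $(\partial_t+\lambda_k)(\nabla\cdot\vec H,\phi_k)=0$, with zero initial value.

\begin{lemma}\label{l:boundary}
Assume (i) or (ii) of Theorem~\ref{t:main}. Let $\vec H_1,\vec H_2$ solve (\ref{eq:bvp}) for $\vec v_1,\vec v_2$ with the same $f$. Then $\vec H_1=\vec H_2$ on $\Gamma\times(0,T)$.
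\end{lemma}

\begin{proof}
We first show that $\vec H_1$ is produced by a background field. The zero extension of $\vec H_1-\nabla f$ belongs to $H(\mathrm{curl},\mathbb R^3)$, so $\vec J_1:=\nabla\times\vec H_1$ takes values in $Y$. This extension has the same curl in $\mathbb R^3$ as $R\vec J_1$, and so differs from it by a gradient. Hence $\vec H_1-R\vec J_1\in\nabla H^1(B)$. Put
\[
\vec A_1:=-\int_0^t(\vec J_1-\vec v_1\times\vec H_1)\,\dif t',\qquad\vec A_0:=\vec A_1-S\vec J_1 .
\]
Testing (\ref{eq:bvp}) with compactly supported fields gives $\nabla\times\vec A_1=\vec H_1$. Thus $\vec A_0\in L^2(0,T;Z)$, and $\vec J_1$ is driven by $\vec A_0$ for the flow $\vec v_1$.

Let $\vec L$ be given by Lemma~\ref{l:energy}(a) with $\vec v=\vec v_2$ and $\vec F=P((\vec v_2-\vec v_1)\times\vec H_1)$. Then $\vec J_2:=\vec J_1+\vec L$ is driven by the same $\vec A_0$ for the flow $\vec v_2$, and its total field is $\vec H_1+R\vec L$.

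By Lemma~\ref{l:dense}, $\vec A_0$ is the limit in $L^2(0,T;Z)$ of potentials $\vec A_0^k$ that are, up to gradients, finite sums of the sources used in (i) or in (ii). Let $\vec J_1^k,\vec J_2^k$ be the currents they drive for the two flows. Then $R\vec J_1^k=R\vec J_2^k$ in $B^c$, by Lemma~\ref{l:expand} in case (i) and by analyticity in case (ii). Applying Lemma~\ref{l:energy}(b) to $\vec J_j-\vec J_j^k$ and letting $k\to\infty$, we obtain $R\vec L=\vec 0$ in $B^c$. Consequently $R\vec L\in L^2(0,T;H^1_0(B)^3)$.

Finally, if $\vec c\in X$ then $\nabla\times\vec c\in Y$ and $(P\vec A,\nabla\times\vec c)=(\nabla\times\vec A,\vec c)$. Pairing (\ref{eq:model}) for $\vec J_2$ with $\nabla\times\vec c$ shows that the divergence free field $\vec H_1+R\vec L$ solves (\ref{eq:bvp}) for $\vec v_2$. By uniqueness it equals $\vec H_2$.
\end{proof}

\subsection{Asymptotic formula for the transmitted field}\label{s:probe}

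Fix a unit vector $\vec\theta$, and write $\vec x=\vec y+\tau\vec\theta$ with $\vec y\perp\vec\theta$ and $\partial_\tau=\vec\theta\cdot\nabla$. A chord of $B$ parallel to $\vec\theta$, and transversal to $\Gamma$ at both ends, lies in a tube
\[
U=\{\vec y+\tau\vec\theta:\vec y\in D,\ \tau_-(\vec y)<\tau<\tau_+(\vec y)\}\subset B .
\]
Here $D$ is a small open disc, and $\tau_-<\tau_+$ are smooth on $\overline D$. The ends $\Gamma_\pm$ of the tube lie on $\Gamma$, and their normals $\vec n_\pm(\vec y)$ satisfy $\pm\vec\theta\cdot\vec n_\pm>0$. A smooth function on $\overline U$ that vanishes for $\vec y$ near $\partial D$ extends by zero to a smooth function on $\overline B$. Set
\begin{equation}
\vec\pi:=\frac{\vec n_-}{\vec\theta\cdot\vec n_-}-\vec\theta,\qquad\kappa:=\vec n_-\cdot\vec n_+-(\vec\theta\cdot\vec n_-)(\vec\theta\cdot\vec n_+). \label{eq:kappa}
\end{equation}
Then $\vec\theta\cdot\vec\pi=0$ and $\vec n_+\cdot\vec\pi=\kappa/(\vec\theta\cdot\vec n_-)$. The vector $\vec\pi$ will be the polarisation of the probe.

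Let $\zeta$ be smooth, equal to $1$ near $0$ and equal to $0$ beyond $\frac12\min(\tau_+-\tau_-)$. For $\varphi\in C_c^\infty(D\times(0,T))$ and a large parameter $\rho$, put
\[
\psi:=\varphi(\vec y,t)\,\zeta(\tau-\tau_-),\qquad\Phi:=\rho^2t-\rho\,\vec\theta\cdot\vec x,\qquad f:=\rho^{-1}e^\Phi\psi .
\]
Let $\vec H$ solve (\ref{eq:bvp}) with this $f$, and write
\[
\vec r:=e^{-\Phi}\vec H=\psi\vec\pi+\rho^{-1}\nabla\psi+\vec w .
\]
We have $e^{-\Phi}\nabla f=-\psi\vec\theta+\rho^{-1}\nabla\psi$, and $\psi(\vec\pi+\vec\theta)$ is normal on $\Gamma$. It follows that $\vec w\in L^2(0,T;X)\cap H^1(0,T;X')$ and $\vec w(0)=\vec 0$. From now on constants are independent of $\rho$.

\begin{lemma}\label{l:weighted}
For large $\rho$,
\[
\|\vec w\|_{L^2(B\times(0,T))}\le C,\qquad\|\vec w\|_{L^2(0,T;H^1(B))}\le C\rho^{1/2}.
\]
\end{lemma}

\begin{proof}
Use the test field $e^{-\Phi}\vec c$ in (\ref{eq:bvp}). The terms in $\rho^2$ cancel, because
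\[
(\vec\theta\times\vec r)\cdot(\vec\theta\times\vec c)+(\vec\theta\cdot\vec r)(\vec\theta\cdot\vec c)=\vec r\cdot\vec c .
\]
What remains is
\begin{equation}
\langle\partial_t\vec r,\vec c\rangle+d(\vec r,\vec c)+\rho\,\mathcal T(\vec r,\vec c)-\rho(\vec v\times\vec r,\vec\theta\times\vec c)=0\qquad(\vec c\in X), \label{eq:conj}
\end{equation}
where
\[
\mathcal T(\vec r,\vec c):=(\nabla\times\vec r,\vec\theta\times\vec c)-(\vec\theta\times\vec r,\nabla\times\vec c)+(\nabla\cdot\vec r,\vec\theta\cdot\vec c)-(\vec\theta\cdot\vec r,\nabla\cdot\vec c).
\]
Integrate the second and fourth terms by parts, and use the identities
\[
(\nabla\times\vec r)\times\vec\theta=\partial_\tau\vec r-\nabla(\vec\theta\cdot\vec r),\qquad\nabla\times(\vec\theta\times\vec r)=\vec\theta\,\nabla\cdot\vec r-\partial_\tau\vec r .
\]
For $\vec r\in H^1(B)^3$ and $\vec c\in X$ this gives
\begin{equation}
\mathcal T(\vec r,\vec c)=2(\partial_\tau\vec r,\vec c)-\int_\Gamma(\vec\theta\cdot\vec r)(\vec n\cdot\vec c)\,\dif S . \label{eq:T}
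\end{equation}

The boundary term in (\ref{eq:T}) vanishes for $\vec r=\psi\vec\pi$, which is the reason for our choice of $\vec\pi$. The contribution of $\psi\vec\pi+\rho^{-1}\nabla\psi$ to (\ref{eq:conj}) is therefore bounded by
\[
C_0\rho\|\vec c\|_{L^1}+C\|\vec c\|_{H^1},\qquad C_0:=2\|\partial_\tau(\psi\vec\pi)\|_{L^\infty}+V\|\psi\vec\pi\|_{L^\infty}.
\]

Let $\gamma\ge0$ be a smooth function on $\overline B$ with $\partial_\tau\gamma=-K\gamma$ for a constant $K>V$. Since $\vec w$ is normal on $\Gamma$, (\ref{eq:T}) gives
\[
\mathcal T(\vec w,\gamma\vec w)=\int_B\gamma\,\partial_\tau|\vec w|^2\,\dif\vec x-\int_\Gamma\gamma\,(\vec\theta\cdot\vec n)|\vec w|^2\,\dif S=K\int_B\gamma|\vec w|^2\,\dif\vec x .
\]
Taking $\vec c=\gamma\vec w$ in (\ref{eq:conj}), we obtain
\begin{multline}
\tfrac12\frac{\dif}{\dif t}\int_B\gamma|\vec w|^2\,\dif\vec x+d(\vec w,\gamma\vec w)+\rho(K-V)\int_B\gamma|\vec w|^2\,\dif\vec x\\
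\le C_0\rho\int_B\gamma|\vec w|\,\dif\vec x+C\|\gamma\vec w\|_{H^1}. \label{eq:weighted}
\end{multline}

Now choose $K=V+1$ and $\gamma=e^{-K\vec\theta\cdot\vec x}$. By (\ref{eq:gaffney}), $d(\vec w,\gamma\vec w)\ge c\|\vec w\|_{H^1}^2-C\|\vec w\|^2$ with $c>0$. For large $\rho$, Young's inequality and integration in time give
\[
\int_0^T\big(\|\vec w\|_{H^1}^2+\rho\|\vec w\|^2\big)\,\dif t\le C\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:limit}
As $\rho\to\infty$, in the sense of distributions on $D\times(0,T)$,
\begin{equation}
e^{-\Phi}\,\vec n\cdot\vec H\big|_{\Gamma_+}\longrightarrow\frac{2\kappa\,\varphi}{\vec\theta\cdot\vec n_-}\exp\Big(\frac12\int_{\tau_-}^{\tau_+}\vec\theta\cdot\vec v(\vec y+\tau\vec\theta,t)\,\dif\tau\Big). \label{eq:limit}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:weighted}, every sequence $\rho\to\infty$ has a subsequence along which $\vec r$ converges weakly in $L^2(B\times(0,T))^3$, say to $\vec a$. It suffices to prove (\ref{eq:limit}) along such a subsequence. Below, $\iint$ denotes integration over $B\times(0,T)$.

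{\em The interior.} Since $\nabla\cdot\vec H=0$, we have $\vec\theta\cdot\vec r=\rho^{-1}\nabla\cdot\vec r\to0$ in $L^2$. Hence $\vec\theta\cdot\vec a=0$, and so $(\vec v\times\vec a)\cdot(\vec\theta\times\vec c)=(\vec\theta\cdot\vec v)\,\vec a\cdot\vec c$.

Let $\vec c$ be smooth, with values in $X$ and compact support in time. After integration in time, the first two terms of (\ref{eq:conj}) are $O(\rho^{1/2})$. Dividing by $\rho$ gives
\begin{equation}
\lim_{\rho\to\infty}\int_0^T\mathcal T(\vec r,\vec c)\,\dif t=\iint(\vec\theta\cdot\vec v)\,\vec a\cdot\vec c . \label{eq:Tlimit}
\end{equation}
For $\vec c$ compactly supported in $B$, this and (\ref{eq:T}) show that $2\partial_\tau\vec a=(\vec\theta\cdot\vec v)\vec a$. Thus, in $U$,
\begin{equation}
\vec a=\vec a_-(\vec y,t)\exp\Big(\frac12\int_{\tau_-}^\tau\vec\theta\cdot\vec v\,\dif\tau'\Big) \label{eq:transport}
\end{equation}
for some $\vec a_-\in L^2(D\times(0,T))^3$.

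{\em The entry.} Let $0\le\beta\in C_c^\infty(D)$ and $K>V$. Use (\ref{eq:weighted}) with $\gamma=\beta(\vec y)e^{-K(\tau-\tau_-)}$ in $U$ and $\gamma=0$ elsewhere. For fixed $K$ we have $d(\vec w,\gamma\vec w)\ge-C\|\vec w\|_{H^1}\|\vec w\|$. Integrating in time, dividing by $\rho$ and using Lemma~\ref{l:weighted}, we get
\[
(K-V)\iint\gamma|\vec w|^2\le C_0\Big(\iint\gamma\Big)^{1/2}\Big(\iint\gamma|\vec w|^2\Big)^{1/2}+O(\rho^{-1/2}).
\]
Since $\vec w\rightharpoonup\vec a-\psi\vec\pi$, weak lower semicontinuity yields
\[
K\iint\gamma\,|\vec a-\psi\vec\pi|^2\le\frac{C_0^2}{(K-V)^2}\,K\iint\gamma .
\]
Now let $K\to\infty$. The right hand side tends to zero, as $K\iint\gamma$ is bounded and $C_0$ does not depend on $K$. By (\ref{eq:transport}) and dominated convergence, the left hand side tends to $\int_0^T\!\int_D\beta|\vec a_--\varphi\vec\pi|^2\,\dif\vec y\,\dif t$. Therefore $\vec a_-=\varphi\vec\pi$.

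{\em The exit.} Let $\eta\in C_c^\infty(D\times(0,T))$. Take $\vec c=\eta\,\zeta(\tau_+-\tau)\,\vec n_+(\vec y)$ in $U$ and $\vec c=\vec 0$ elsewhere. This field takes values in $X$ and vanishes on $\Gamma\setminus\Gamma_+$. On $\Gamma_+$ the field $\vec r=\vec w$ is normal, and $\dif\vec y=(\vec\theta\cdot\vec n)\,\dif S$. Integrating by parts in (\ref{eq:T}) therefore gives
\[
\mathcal T(\vec r,\vec c)=-2(\vec r,\partial_\tau\vec c)+\int_D\eta\,(\vec n\cdot\vec r)\big|_{\Gamma_+}\dif\vec y .
\]
From (\ref{eq:Tlimit}) and the equation for $\vec a$,
\[
\lim_{\rho\to\infty}\int_0^T\!\!\int_D\eta\,(\vec n\cdot\vec r)\big|_{\Gamma_+}\dif\vec y\,\dif t=2\iint\partial_\tau(\vec a\cdot\vec c)=2\int_0^T\!\!\int_D\eta\,\vec n_+\cdot\vec a\big|_{\tau=\tau_+}\dif\vec y\,\dif t .
\]
Substituting (\ref{eq:transport}) with $\vec a_-=\varphi\vec\pi$ gives (\ref{eq:limit}).
\end{proof}

\subsection{The polarisation factor}

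Formula (\ref{eq:limit}) carries no information when $\kappa=0$, which happens, for example, if the planes of incidence at the two ends are perpendicular. For a boundary that is smooth but not analytic, we must rule out that this occurs on a set of chords of positive measure.

\begin{lemma}\label{l:kappa}
Almost every line has $\kappa\ne0$ on all its chords.
\end{lemma}

\begin{proof}
For distinct $\vec x_\pm\in\Gamma$ with normals $\vec n_\pm$, put $\vec d:=\vec x_+-\vec x_-$ and
\[
k(\vec x_-,\vec x_+):=(\vec n_-\cdot\vec n_+)|\vec d|^2-(\vec n_-\cdot\vec d)(\vec n_+\cdot\vec d)=|\vec d|^2\kappa .
\]
The map that sends a pair of distinct points of $\Gamma$ to the oriented line through them is a smooth map between four dimensional manifolds. It takes null sets to null sets, so it suffices to show that $\{k=0\}$ is null in $\Gamma\times\Gamma$.

The pairs for which $\vec d$ is parallel to $\vec n_-$ or to $\vec n_+$ form a null set, since a line meets $\Gamma$ in a set of zero area. Also, the gradient of a smooth function vanishes almost everywhere on its zero set. Applying this twice, we see that the first and second derivatives of $k$ vanish almost everywhere on $\{k=0\}$. We show that this is impossible at a zero where $\vec d$ is parallel to neither normal.

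After a dilation, $|\vec d|=1$ at such a zero. Write $\vec n_\pm=\vec b_\pm+c_\pm\vec d$ with $\vec 0\ne\vec b_\pm\perp\vec d$. Then $k=\vec b_-\cdot\vec b_+=0$. Thus $\vec b_-,\vec b_+,\vec d$ is an orthogonal basis, and $\vec b_\mp$ is tangent to $\Gamma$ at $\vec x_\pm$.

Move $\vec x_-$ along a curve in $\Gamma$ with initial velocity $\vec b_+$, and $\vec x_+$ along a curve with initial velocity $\vec b_-$. Let $\partial_-$ and $\partial_+$ be the corresponding derivatives, and set $\vec N_\pm:=\partial_\pm\vec n_\pm$. Since $\partial_-\vec d=-\vec b_+$ and $\partial_+\vec d=\vec b_-$, at the given pair we have
\begin{align*}
\partial_-k&=\vec N_-\cdot\vec b_++c_-|\vec b_+|^2,\qquad\qquad\partial_+k=\vec N_+\cdot\vec b_--c_+|\vec b_-|^2,\\
\partial_+\partial_-k&=\vec N_-\cdot\vec N_+-(\vec N_-\cdot\vec d)(\vec N_+\cdot\vec d)-c_+\vec N_-\cdot\vec b_-+c_-\vec N_+\cdot\vec b_++|\vec b_-|^2|\vec b_+|^2 .
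\end{align*}
Expanding $\vec N_-\cdot\vec N_+$ in the orthogonal basis gives
\[
\partial_+\partial_-k=|\vec b_-|^2|\vec b_+|^2+\frac{\vec N_+\cdot\vec b_+}{|\vec b_+|^2}\,\partial_-k+\frac{\vec N_-\cdot\vec b_-}{|\vec b_-|^2}\,\partial_+k .
\]
The first term on the right is positive, so the three derivatives cannot all vanish.
\end{proof}

\section{Static tensors of a sphere}\label{s:static}

We return to the setting of~\cite{sg2}. Let $B$ be the unit ball centred at the origin. Consider the steady flow $\varepsilon\vec v$, where $\vec v\in Y\cap L^\infty(B)^3$ is divergence free and tangent to the wall. In this geometry the uncurled field $\vec A_g$ itself belongs to $Y$. A Neumann series in (\ref{eq:freq}) at $s=0$ then gives
\[
\widehat{\mathfrak M}(g,h;0)=\varepsilon\,\mathfrak L(g,h)+O(\varepsilon^2),\qquad\mathfrak L(g,h):=(\vec v\times\nabla h,\vec A_g).
\]
The tensors $\mathfrak L$ are the multipole coefficients of the linear model (\ref{eq:intro}).

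\begin{theorem}\label{t:static}
For $g\in\mathbb H_m$ and $h\in\mathbb H_p$,
\begin{equation}
\int_Bh\,\vec v\cdot\nabla g\,\dif\vec x=\frac{(m+2)\,\mathfrak L(g,h)-(p+2)\,\mathfrak L(h,g)}{m+p+2}. \label{eq:static}
\end{equation}
Consequently the tensors $\mathfrak L$ determine $\vec v$. For no finite $N$ do those with $p\le N$ suffice.
\end{theorem}

\begin{proof}
By (\ref{eq:uncurl}) and $\vec x\cdot\nabla h=(p+1)h$,
\begin{equation}
(m+2)\,\mathfrak L(g,h)=(p+1)\int_Bh\,\vec v\cdot\nabla g\,\dif\vec x-\int_B(\vec x\cdot\vec v)\,\nabla g\cdot\nabla h\,\dif\vec x. \label{eq:L}
\end{equation}
The second integral is symmetric in $g$ and $h$. The first is antisymmetric, because $\vec v\in Y$. Exchanging $g$ and $h$ and subtracting gives (\ref{eq:static}).

The integral in (\ref{eq:static}) vanishes if $g$ or $h$ is constant. By summing Taylor series, it is therefore known for all entire harmonic $g$ and $h$, real or complex. Following Calder\'on~\cite{calderon}, take real vectors $\vec\xi\perp\vec\eta$ of equal length and
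\[
g=e^{(\vec\eta-\im\vec\xi)\cdot\vec x/2},\qquad h=e^{(-\vec\eta-\im\vec\xi)\cdot\vec x/2}.
\]
Since $\vec\xi\cdot\hat{\vec v}(\vec\xi)=0$, the integral equals $\frac12\vec\eta\cdot\hat{\vec v}(\vec\xi)$. This determines $\hat{\vec v}$, and hence $\vec v$.

Finally, let $\vec v=\Omega(|\vec x|)\,\vec e_3\times\vec x$. The second integral in (\ref{eq:L}) vanishes, and $(\vec e_3\times\vec x)\cdot\nabla g\in\mathbb H_m$. By the orthogonality of spherical harmonics, $\mathfrak L(g,h)=0$ unless $m=p$, in which case it is a multiple of $\int_0^1\Omega(r)r^{2p+4}\,\dif r$. There is a non-zero $\Omega\in C_c^\infty(0,1)$ for which these moments vanish for all $p\le N$.
\end{proof}

\begin{remark}
The case $N=0$ is the depth ambiguity for uniform fields. For the differential rotations in the proof, each further order of the background field supplies one more radial moment of the angular velocity.
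\end{remark}

\begin{thebibliography}{99}

\bibitem{agmon} S.~Agmon. {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{ammari} H.~Ammari, J.~Chen, Z.~Chen, J.~Garnier and D.~Volkov. Target detection and characterization from electromagnetic induction data. {\em J. Math. Pures Appl.}, 101:54--75, 2014.

\bibitem{abdg} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault. Vector potentials in three-dimensional non-smooth domains. {\em Math. Methods Appl. Sci.}, 21:823--864, 1998.

\bibitem{arnoldharrach} L.~Arnold and B.~Harrach. Unique shape detection in transient eddy current problems. {\em Inverse Problems}, 29:095004, 2013.

\bibitem{calderon} A.~P.~Calder\'on. On an inverse boundary value problem. In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Rio de Janeiro, 1980.

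\bibitem{carokian} P.~Caro and Y.~Kian. Determination of convection terms and quasi-linearities appearing in diffusion equations. arXiv preprint, 2018.

\bibitem{chenjiang} J.~Chen and C.~Jiang. A factorization method for support recovery in magnetic induction tomography. arXiv:2609.18235, 2026.

\bibitem{choullikian} M.~Choulli and Y.~Kian. Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term. {\em J. Math. Pures Appl.}, 114:235--261, 2018.

\bibitem{huang} X.~Huang, Z.~Ren and J.~Tang. Geomagnetic Q-response inversion as a Calder\'on-type inverse boundary value problem. arXiv:2611.19938, 2026.

\bibitem{ll18} P.~D.~Ledger and W.~R.~B.~Lionheart. Generalized magnetic polarizability tensors. {\em Math. Methods Appl. Sci.}, 41:3175--3196, 2018.

\bibitem{ll22} P.~D.~Ledger and W.~R.~B.~Lionheart. Properties of generalised magnetic polarizability tensors. arXiv:2207.03791, 2022.

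\bibitem{lions} J.-L.~Lions and E.~Magenes. {\em Non-Homogeneous Boundary Value Problems and Applications}, volume~I. Springer, 1972.

\bibitem{ops} P.~Ola, L.~P\"aiv\"arinta and E.~Somersalo. An inverse boundary value problem in electrodynamics. {\em Duke Math. J.}, 70:617--653, 1993.

\bibitem{sg1} F.~Stefani and G.~Gerbeth. Velocity reconstruction in conducting fluids from magnetic field and electric potential measurements. {\em Inverse Problems}, 15:771--786, 1999.

\bibitem{sg2} F.~Stefani and G.~Gerbeth. On the uniqueness of velocity reconstruction in conducting fluids from measurements of induced electromagnetic fields. {\em Inverse Problems}, 16:1--9, 2000.

\bibitem{sgg} F.~Stefani, T.~Gundrum and G.~Gerbeth. Contactless inductive flow tomography. {\em Phys. Rev. E}, 70:056306, 2004.

\bibitem{tpz} A.~Tamburrino, G.~Piscitelli and Z.~Zhou. The monotonicity principle for magnetic induction tomography. arXiv:2012.13950, 2020.

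\bibitem{wondrak} T.~Wondrak, V.~Galindo, G.~Gerbeth, T.~Gundrum, F.~Stefani and K.~Timmel. Contactless inductive flow tomography for a model of continuous steel casting. {\em Meas. Sci. Technol.}, 21:045402, 2010.

\end{thebibliography}
\end{document}
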